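\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recall}[equation]{Recall}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\K{\mathbb K}
\def\A{\mathcal A}\def\cO{\mathcal O}\def\R{\mathcal R}
\def\uz{\mathcal U_{\Z}}\def\g{\mathfrak g}\def\gS{\mathfrak S}
\def\bU{\mathbf U}\def\bD{\mathbf D}\def\bG{\mathbf G}
\def\bV{\mathbf V}\def\bA{\mathbf A}
\def\sym{\Z^{(sym)}}\def\ad{\mathrm{ad}\,}

\title{On the Drinfeld integral form of type $A_{2n}^{(2)}$:\\
toroidal algebras and quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

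\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the divided powers of the Drinfeld generators of the twisted toroidal Lie algebra of type $A_{2n}$, in any number of loop variables and with its centre, generate an integral form of the enveloping algebra, and we give an explicit basis. The theorem of Damiani and Paolini on $A_2^{(2)}$ is the case of rank one and one variable. We then show that the quantum analogue of their theorem is false. For every $n$ we determine which multiples of the divided powers of the long simple root vector are generated by the quantum divided powers of the Drinfeld generators. The algebra so generated has a triangular decomposition exactly over those localizations of $\Z[q,q^{-1}]$ where it equals Lusztig's form. Moreover, every graded integral form that contains it and has a triangular decomposition contains Lusztig's form.
\end{abstract}

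\tableofcontents

\section{Introduction}

The Kac--Moody algebra of type $A_{2n}^{(2)}$ is the fixed point algebra of an involution of $\hat{\mathfrak{sl}}_{2n+1}$. Let $\uz$ be the subring of its enveloping algebra generated by the divided powers of the Drinfeld generators $x^\pm_{i,r}$. For $n=1$, Damiani and Paolini \cite{DP} proved that $\uz$ is an integral form, that it is the tensor product of its negative, null and positive parts, and that it has an explicit basis.

Our purpose is to see how far this theorem extends. We prove it in every rank and for any number of loop variables. We also show that it does not extend to the quantum algebra, which is the setting proposed in \cite{DP} as the next step.

\medskip
The divided power forms attached to the Chevalley generators are due to Kostant \cite{Ko} in finite type and to Garland \cite{G} and Mitzman \cite{M} in affine type. Bianchi and Chamberlin \cite{BC} constructed integral bases for certain twisted multiloop algebras. The form $\uz$ is smaller than Mitzman's, and Paolini \cite{P} described it for all $n$. A general theorem of Borcherds \cite[Theorem 2.15]{Bo} gives the existence of a PBW-type basis for such rings once their primitive elements are known to form a free module, but it does not identify that module or the basis.

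Theorem \ref{toroidal} does both when $\Z[t^{\pm1}]$ is replaced by the group ring of a lattice $\Gamma$ of any rank $d$. The null part splits into commutative rings, one for each ray of $\Gamma$. For $d>1$ these rings have central factors, which depend on the parity of the ray, and different rays do not commute. The proof uses the rank one formulas of \cite{DP}.

\medskip
In the quantum algebra, let $\bD$ be the $\Z[q,q^{-1}]$-algebra generated by the $K_i^{\pm1}$ and the divided powers of the Drinfeld generators. It lies in Lusztig's form $\bU$, whose PBW bases are known \cite{A,BN}. The closest earlier work is that of Jiang and Jing \cite{JJ}. They proved that $\bD$ and $\bU$ agree over a localization exactly when the cyclotomic polynomials $\Phi_{4r}$ (for $n=1$) or $\Phi_{8r}$ (for $n>1$) are inverted for all $r$. They introduced the ideals $\{c\mid cE_0^{(k)}\in\bD\}$ and showed that these contain
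\begin{equation}\label{pk}
p_k=\prod_{j=1}^k\frac{q_0^j-q_0^{-j}}{q_1^j-q_1^{-j}},\qquad
q_0=q^4,\quad q_1=\begin{cases}q&n=1\\ q^2&n>1.\end{cases}
\end{equation}
We prove three statements.
\begin{itemize}
\item These ideals are generated by $p_k$ (theorem \ref{conductor}).
\item Over a localization, $\bD$ has a triangular decomposition if and only if it equals $\bU$ (theorem \ref{main},ii).
\item Enlarging $\bD$ does not help: a graded integral form that contains $\bD$ and has a triangular decomposition contains $\bU$ (theorem \ref{main},i). So no such form specializes to $\uz$.
\end{itemize}
The obstruction is not a failure of flatness, a topic also treated in \cite{JJ}: it is present over the principal ideal domain $\Q[q,q^{-1}]$. We do not construct a basis of $\bD$; our result is that none exists of the kind found in \cite{DP}.

\medskip
Here is the plan. Section \ref{s2} collects the commutative rings we need, and section \ref{s3} treats the toroidal algebras. The other sections concern the quantum algebra, and their proofs are independent of the first two. Section \ref{s4} studies a lattice dual to Lusztig's form, on which suitable divided powers act as derivations; this idea goes back to De Concini, Kac and Procesi \cite{DKP}. Section \ref{s5} uses it to compute the ideals above. Section \ref{s6} deals with triangular decompositions. A list of symbols follows.

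\section{Commutative integral forms}\label{s2}

Let $B$ be a domain. An \emph{integral form} over $B$ of an algebra over the fraction field of $B$ is a $B$-subalgebra which is a free $B$-module and spans the algebra.

\begin{notation}
Let $z=(z_k)_{k>0}$ be commuting elements of a $\Q$-algebra. For $f\in1+u\Q[[u]]$ write $\ln f=\sum f_ku^k$ and put
$$z[f]=\exp\sum_{k>0}f_kz_ku^k,\qquad\text{so that } z[fg]=z[f]z[g].$$
As in \cite{DP}, $\sym[z_k]$ is the ring generated by the coefficients $\hat z_k$ of $z[1+u]$. If $z_k=a$ for all $k$, it is the ring $\Z^{(bin)}[a]$ spanned by the $\binom ak$. We also put
$$\Z^{(mix)}[2z_k]=\sym[2z_k]\cdot\sym[z_{2k}],\qquad G=1+2u\Z[[u^2]]+u^2\Z[[u^2]].$$
The set $G$ is a multiplicative group.
\end{notation}

\begin{recall}[{\cite[\S2, \S6, Appendix B]{DP}}]\label{symrec}
Suppose that the $z_k$ are algebraically independent. Then $\sym[z_k]$ is the polynomial ring in the $\hat z_k$. It is stable under the homomorphisms $\lambda_l:z_k\mapsto z_{lk}$, and the products $\prod_l\lambda_l(\hat z_{k_l})$ form a basis of it. Moreover $(1+N^2u)^{1/N}\in\Z[[u]]$ for every integer $N>0$.
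\end{recall}

\begin{lemma}\label{comm}
Let $f,g\in1+u\Z[[u]]$. In ii) and iii) let the $z_k$ be algebraically independent.

i) The coefficients of $z[f]$ lie in $\sym[z_k]$.

ii) If $kf_k$ and $kg_k$ are coprime for every $k$, the coefficients of $z[f]$ and $z[g]$ generate $\sym[z_k]$.

iii) The ring $\Z^{(mix)}[2z_k]$ contains the coefficients of $z[f]$ for all $f\in G$. It is generated by those of $z[1-u^2]$ and of $z[1+2u^l]$, $l$ odd. A basis is given by the products
$$\prod_{l\ \rm odd}\lambda_l\big(\widehat{(2z)}_{k_l}\big)\prod_{l\ \rm even}\lambda_l(\hat z_{k_l}).$$
\end{lemma}

\begin{proof}
i) The series $f$ is a convergent product of integral powers of the $1+u^l$, and the coefficients of $z[1+u^l]$ are the $\lambda_l(\hat z_k)$.

ii) By i), the $k$-th coefficient of $z[f]$ is $\pm kf_k\hat z_k$ plus an element of $\Z[\hat z_1,\dots,\hat z_{k-1}]$. Use induction on $k$.

iii) For odd $l$ choose $g_l\in G$ with $g_l\equiv1+2u^l$ modulo $u^{l+1}$. Every element of $G$ is a convergent product of integral powers of the $g_l$ and of the $1+u^l$ with $l$ even. The choices $g_l=(1+u^l)^2$ and $g_l=1+2u^l$, together with i), give the first two claims.

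The last claim is due to Paolini \cite{P}. In the basis of $\sym[2z_k]$ given in \ref{symrec}, the factors with $l$ even lie in $\sym[z_{2k}]$, so the listed products span. They are independent because their terms of highest degree are non-zero multiples of the distinct monomials $\prod z_l^{k_l}$.
\end{proof}

\section{The integral form of the twisted toroidal algebras}\label{s3}

Fix $n\ge1$, a lattice $\Gamma$ of rank $d\geq1$ and a surjective character $\chi:\Gamma\to\{\pm1\}$. Call $r\in\Gamma$ even or odd according as $\chi(r)=1$ or $-1$. Put $\kappa=4$ if $n=1$ and $\kappa=2$ if $n>1$.

\begin{definition}
For $m\in\Gamma$ let $c_m(r)$ be the class of $r$ in $(\Q\otimes\Gamma)/\Q m$. The toroidal algebra is the direct sum of $\mathfrak{sl}_{2n+1}\otimes\Q[\Gamma]$ and of these spaces, which are central, with bracket
$$[xt^r,yt^s]=[x,y]t^{r+s}+\mathrm{tr}(xy)\,c_{r+s}(r).$$
Index the matrix units by $-n,\dots,n$ and put $J=\sum_{i\ne0}E_{i,-i}-2E_{00}$. We denote by $\g$ the fixed point algebra of the involution
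$$xt^r\mapsto-\chi(r)J^{-1}x^TJ\,t^r,\qquad c_m(r)\mapsto\chi(m)c_m(r).$$
It is spanned by the $c_m(r)$ with $m$ even and by the following elements, where $i,j\neq0$ and $j\ne\pm i$:
\begin{gather*}
x_i(r)=(2E_{i0}+\chi(r)E_{0,-i})t^r,\qquad x_{ij}(r)=(E_{ij}-\chi(r)E_{-j,-i})t^r,\\
y_i(r)=E_{i,-i}t^r\ \ (r\text{ odd}),\qquad h_i(r)=\big(E_{ii}-E_{00}+\chi(r)(E_{00}-E_{-i,-i})\big)t^r.
\end{gather*}
From now on $c_m(r)=0$ for $m$ odd and $y_i(r)=0$ for $r$ even. The ring $\uz\subset\mathcal U(\g)$ is generated by the divided powers of the Drinfeld generators $x_{i,i+1}(r)$, $x_{i+1,i}(r)$ $(0<i<n)$ and $x_{\pm n}(r)$, for $r\in\Gamma$.
\end{definition}

For $d=1$ the algebra $\g$ has type $A_{2n}^{(2)}$. For $n=d=1$ the elements $x^+_r,x^-_r,X^\pm_r,h_r,c$ of \cite{DP} are $x_1(r)$, $\chi(r)x_{-1}(r)$, $4y_{\pm1}(r)$, $2h_1(r)$, $4c_0(1)$.

\begin{notation}
We have $x_{-j,-i}(r)=-\chi(r)x_{ij}(r)$ and $h_{-i}(r)=-\chi(r)h_i(r)$. Let $\R$ consist of the $x_i(r)$, the non-zero $\kappa y_i(r)$, and one element of each pair $\{x_{ij}(r),x_{-j,-i}(r)\}$. Their weights are $\epsilon_i$, $2\epsilon_i$ and $\epsilon_i-\epsilon_j$, where $\epsilon_{-i}=-\epsilon_i$. Split $\R=\R^+\cup\R^-$ according to the sign of the weight, taking $\epsilon_1>\dots>\epsilon_n>0$. Two elements of $\R$ are \emph{opposed} if their weights are negatively proportional.
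\end{notation}

Up to these identifications, the non-zero brackets of root vectors that are not opposed are
\begin{equation}\label{br}
\begin{aligned}
&[x_{ij}(r),x_{jk}(s)]=x_{ik}(r+s)\ \ (k\ne\pm i),&&[x_{ij}(r),x_{j,-i}(s)]=2y_i(r+s),\\
&[x_{ij}(r),x_j(s)]=x_i(r+s),&&[x_{ij}(r),y_j(s)]=x_{i,-j}(r+s)\ \ (s\text{ odd}),\\
&[x_i(r),x_j(s)]=2\chi(s)x_{i,-j}(r+s),&&[x_i(r),x_i(s)]=4\chi(s)y_i(r+s).
\end{aligned}
\end{equation}

\begin{lemma}\label{chev}
Let $x,y\in\R$ be not opposed. After possibly exchanging them,
$$\exp(ux)\exp(vy)=\exp(vy)\exp(uv[x,y])\exp\big(\tfrac12u^2v[x,[x,y]]\big)\exp(ux),$$
and $[x,y]$ and $\frac12[x,[x,y]]$ are integral multiples of elements of $\R$. The divided powers of every element of $\R$ lie in $\uz$.
\end{lemma}

\begin{proof}
By (\ref{br}) we may assume $(\ad x)^3y=(\ad y)^2x=0$. Then $y$, $[x,y]$ and $[x,[x,y]]$ commute, which gives the formula. The integrality is read from (\ref{br}).

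If the divided powers of $x$ and $y$ lie in $\uz$, so do the coefficients of the product of the two middle factors. The coefficients of $(uv)^k$ and $(u^2v)^k$ in that product are the divided powers of $[x,y]$ and $\frac12[x,[x,y]]$. Starting from the Drinfeld generators we obtain in turn the $x_{ij}(r)$ with $ij>0$, the $x_i(r)$, the $x_{i,-j}(r)=\pm\frac12(\ad x_j(0))^2x_{ij}(r)$, and the $\kappa y_i(r)$.
\end{proof}

\begin{notation}\label{table}
Write $h_{i,m}[f]$ and $c_{r,m}[f]$ for $z[f]$ with $z_k=h_i(km)$ and $z_k=c_{km}(r)$ respectively. Put $\bar f(u)=f(\chi(m)u)$, so that $h_{-i,m}[f]=h_{i,m}[\bar f]^{-1}$. The opposed pairs, up to order and signs, are listed below, each with a series $g$.
$$\begin{array}{c|l|l|l|l}
&x,\ y&m&g&f\\ \hline
1&x_{ij}(r),\ x_{ji}(m-r)&\text{any}&h_{i,m}[f]\,h_{j,m}[f]^{-1}c_{2r,m}[f]&1+u\\
2&x_i(r),\ x_{-i}(m-r)&\text{even}&h_{i,m}[f]\,c_{2r,m}[f]&(1+u)^2\\
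3&x_i(r),\ x_{-i}(m-r)&\text{odd}&h_{i,m}[f]\,c_{2r,m}[f]&1+2u-u^2\\
4&x_i(r),\ \kappa y_{-i}(m-2r)&\text{odd}&h_{i,m}[f]\,c_{2r,m}[f]&1+\kappa u\\
5&\kappa y_i(r),\ \kappa y_{-i}(m-r),\ r\text{ odd}&\text{even}&h_{i,m}[f]\,c_{r,m}[f]&1+\kappa^2u
\end{array}$$
Let $\uz^0$ be the ring generated by the coefficients of all these series $g$. Let $\uz^\pm$ be the ring generated by the divided powers of the elements of $\R^\pm$.
\end{notation}

\begin{lemma}\label{opp}
In each row, $\exp(ux)\exp(vy)=g^-g^0g^+$. Here $g^0$ is $g$ evaluated at $\pm uv$ (at $\pm u^2v$ in row 4). The series $g^\pm$ are convergent products of factors $\exp(Nu^av^bz)$ with $N\in\Z$ and $z\in\R$. All these factors have $a+b\ge2$, except for $\exp(vy)$ in $g^-$ and $\exp(ux)$ in $g^+$. In particular $\uz^0\subset\uz$.
\end{lemma}

\begin{proof}
A matrix computation shows that the following assignments define homomorphisms into $\g$. The source is $\hat{\mathfrak{sl}}_2$ in rows 1, 2, 5, and the algebra of type $A_2^{(2)}$ in rows 3, 4.
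$$\begin{array}{c|l|l|l}
&x_k^+&x_k^-&h_k\\ \hline
1&x_{ij}(km+r)&x_{ji}(km-r)&h_i(km)-h_j(km)+2c_{km}(r)\\
2,3,4&x_i(km+r)&\chi(km-r)\,x_{-i}(km-r)&2h_i(km)+4c_{km}(r)\\
5&y_i(km+r)&y_{-i}(km-r)&h_i(km)+c_{km}(r)
\end{array}$$
In rows 3 and 4, $X_k^\pm$ goes to $4\chi(r)y_{\pm i}(km\pm2r)$.

Apply these maps to the straightening formulas of \cite[\S5, \S6.1]{DP} for $\exp(ux_0^+)\exp(vx_1^-)$ in the two algebras, and for $\exp(ux_0^+)\exp(vX_1^-)$. Their middle factors are $z[f]$ with $z_k=h_k$ and
$$f=1+uv,\qquad f=(1+2uv-u^2v^2)^{1/2},\qquad f=(1+4u^2v)^{1/2}$$
respectively. Their other factors are exponentials of integral series in mutually commuting elements $x_k^\pm$ or $X_k^\pm$.

In row 5 replace $u,v$ by $\kappa u,\kappa v$. In row 4 replace $v$ by $\kappa v/4$. This preserves integrality with respect to $\R$, because in that formula the coefficients of the $x^\pm_k$ are series in $u$ and $4v$, and those of the $X_k^\pm$ are $v$ times such series. The last claim follows by inverting $g^\pm$ and using lemma \ref{chev}.
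\end{proof}

\begin{proposition}\label{tri}
We have $\uz=\uz^-\uz^0\uz^+$. For any total order on $\R^\pm$, the ordered products of divided powers of distinct elements of $\R^\pm$ form a basis of $\uz^\pm$.
\end{proposition}

\begin{proof}
Let $g$ be a series of the table or its inverse, and let $z(r)\in\R$. Conjugation by $h_{i,m}[f]$ is conjugation by the diagonal matrix with entries $f,\ \bar f/f,\ 1/\bar f$ (evaluated at $ut^m$) in the places $i,0,-i$, and $1$ elsewhere. Hence
$$g\,z(r)\,g^{-1}=\sum_ka_ku^kz(r+km),$$
where $\sum a_ku^k$ is a product of integral powers of $f$ and $\bar f$.

The summands commute unless $z=x_j$ and $m$ is odd. In that case let $X$ and $Y$ be the sums over even and odd $k$. Then
$$\exp(v(X+Y))=\exp(vX)\exp(vY)\exp(-\tfrac12v^2[X,Y]),$$
and $\frac12[X,Y]$ is a sum of terms $\pm2a_ka_lu^{k+l}y_j(\cdot)$ with $l$ odd. These are integral multiples of $\kappa y_j(\cdot)$. This is clear for $n>1$. For $n=1$ it holds because $f\in G$, so that $a_l$ is even.

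Thus in all cases $g\exp(vz(r))g^{-1}$ is a convergent product of factors $\exp(Nu^av^bz')$, with $N\in\Z$, $b\ge1$, and $z'\in\R$ of the same sign as $z(r)$. In particular $\uz^+\uz^0=\uz^0\uz^+$.

Consider a product of elements of $\uz^0$ and of divided powers of elements of $\R$. Call the sum of the exponents its length. We have just seen that the factors from $\uz^0$ can be moved to the right without increasing the length. By lemmas \ref{chev} and \ref{opp}, two adjacent divided powers commute modulo shorter products. Two divided powers of the same element merge. Induction on the length shows that $\uz$ is spanned by ordered products followed by elements of $\uz^0$. The same induction inside $\uz^\pm$ shows that the ordered products span $\uz^\pm$. They are independent by the PBW theorem.
\end{proof}

It remains to describe $\uz^0$.

\begin{definition}\label{zd}
Let $\Pi$ consist of $0$ and the primitive elements of $\Gamma$. For $\delta\in\Pi$, let $r$ run over representatives of a basis of $\Gamma/\Z\delta$. Put $a_i=h_i-h_{i+1}$ for $0<i<n$, and $a_n=2h_n$. With $k$ running over the positive integers, define
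\begin{align*}
Z_0&=\bigotimes_{i\le n}\Z^{(bin)}[a_i(0)]\otimes\bigotimes_r\Z^{(bin)}[\kappa c_0(r)],\\
Z_\delta&=\bigotimes_{i\le n}\sym[a_i(k\delta)]\otimes\bigotimes_r\sym[\kappa c_{k\delta}(r)]&&(\delta\ne0\text{ even}),\\
Z_\delta&=\bigotimes_{i<n}\sym[a_i(k\delta)]\otimes Y_\delta\otimes\bigotimes_r\sym[\tfrac\kappa2c_{2k\delta}(r)]&&(\delta\text{ odd}).
\end{align*}
If $n>1$, then $Y_\delta=\Z^{(mix)}[a_n(k\delta)]$. If $n=1$, then $Y_\delta=\sym[\varepsilon_ka_1(k\delta)]$, where $\varepsilon_k=-1$ for $4\mid k$ and $\varepsilon_k=1$ otherwise. Each $Z_\delta$ is commutative, because $c_{lm}(m)=0$ for $l>0$.
\end{definition}

\begin{proposition}\label{ray}
The coefficients of the series $g$ of \ref{table} with $m\in\Z_{>0}\delta$ generate $Z_\delta$.
\end{proposition}

\begin{proof}
For $m=l\delta$ we have $h_{i,m}[f](u^l)=h_{i,\delta}[f(u^l)]$, and similarly for $c_{r,m}$.

Let $\delta$ be even or zero. Rows 1 and 2 with $m=\delta$ and $r=0$ give the factors involving the $a_i$. Comparing with general $r$ gives the central factors. Conversely, the $\Z$-span of the $a_i$ contains $h_i\pm h_j$ and $2h_i$. So the series in rows 1 and 2 have coefficients in $Z_\delta$, by lemma \ref{comm},i). So do those in row 5, since $1+\kappa^2u$ is a $\kappa$-th power in $1+u\Z[[u]]$.

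Let $\delta$ be odd. Taking $r=0$ in rows 1--4 and $r=\delta$ in row 5 removes the central factor. We can therefore treat the series $h$ and $c$ separately.

\emph{The central series.} Put $z_k=\frac\kappa2c_{2k\delta}(r)$. Then
\begin{equation}\label{norm}
c_{r,\delta}[f]=z[\tilde f](u^2),\qquad\text{where }\ \tilde f(u^2)=(f(u)f(-u))^{1/\kappa}.
\end{equation}
If $n>1$, all central series of the table correspond to integral $\tilde f$, and row 1 with $m=\delta$ gives $z[1-u]$. So they generate $\sym[z_k]$.

If $n=1$, rows 2--5 give the following series, evaluated at powers of $u$:
$$(1+u)^2,\qquad(1-6u+u^2)^{1/2},\qquad(1-16u)^{1/2},\qquad(1+16u)^{1/2}.$$
They are integral, by \ref{symrec} and the identity $1-6u+u^2=(1-u)^2\big(1-4u(1-u)^{-2}\big)$. For $m=\delta$ the second and third have $-k\tilde f_k$ equal to
$$\tfrac12\big((3+2\sqrt2)^k+(3-2\sqrt2)^k\big)\qquad\text{and}\qquad 16^k/2.$$
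The first number is odd, so lemma \ref{comm},ii) applies.

\emph{The series $h$, for $n=1$.} The ring they generate does not depend on $\Gamma$ and is computed in \cite[\S6]{DP}. There it is shown that rows 3 and 4 with $m=\delta$ generate $Y_\delta$, that $Y_\delta$ is $\lambda_l$-stable for odd $l$, and that it contains $\sym[a_1(2k\delta)]$. These facts account for all the rows.

\emph{The series $h$, for $n>1$.} Row 1 with $ij>0$ generates the factors $\sym[a_i(k\delta)]$, $i<n$. Up to series with coefficients in these factors, each remaining series equals $h_{n,\delta}[f']^{\pm1}$ with $f'\in G$. Row 1 with $ij<0$ gives $f'=1-u^2$, and row 4 gives $f'=1+2u^l$ for odd $l$. Apply lemma \ref{comm},iii).
\end{proof}

\begin{proposition}\label{heis}
For any total order on $\Pi$, $\uz^0$ is the ordered product of the $Z_\delta$.
\end{proposition}

\begin{proof}
Let $Z^c$ be the ring generated by the central factors in definition \ref{zd}. By (\ref{norm}) and lemma \ref{comm},i), it contains the coefficients of $c_{\kappa r,m}[1-u]$ for all $r$ and $m$. It suffices to show that the group commutator of generating series of two rings $Z_\delta$ has coefficients in $Z^c$.

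For $i,j>0$ we have
$$[h_i(m),h_j(m')]=2(\delta_{ij}+1-\chi(m))\,c_{m+m'}(m).$$
So the commutator of $h_{i,m}[f](u)$ and $h_{j,m'}[g](v)$ is $\langle f,g\rangle^{\delta_{ij}+1}\langle\bar f,g\rangle^{-1}$, where
$$\langle f,g\rangle=\exp\sum_{a,b>0}2f_ag_b\,c_{am+bm'}(am)\,u^av^b$$
is multiplicative in $f$ and in $g$.

Take first $f=1-u$ and $g=1-v$, and group the terms by rays. Let $a,b$ be coprime and choose integers with $a'a+b'b=1$. Put $m''=am+bm'$ and $r=b'm-a'm'$. Then $m/b\equiv r$ modulo $\Q m''$. Hence the multiples of $(a,b)$ contribute the factor $c_{-2r,m''}[1-u](u^av^b)$.

For $f=1-u^k$ and $g=1-v^l$ the same holds with $m,m'$ replaced by $km,lm'$. It follows that for all integral $f,g$, the series $\langle f,g\rangle$ is a convergent product of series $c_{2r,m''}[1-u]$ evaluated at monomials. This settles the case $n>1$.

For $n=1$ the generating series have $f$ equal to $(1+u)^2$ or $(1+u)^2(1-u^4)^{-1}$, and likewise for $g$. If one argument of $\langle\ ,\ \rangle$ is a square, only series $c_{4r,m''}[1-u]$ occur. The same is true of $\langle1-u^4,1-v^4\rangle$, where $r\in4\Gamma$.
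\end{proof}

Propositions \ref{tri}, \ref{ray} and \ref{heis} and the PBW theorem give the main result of this section.

\begin{theorem}\label{toroidal}
For all $n,d\ge1$ the ring $\uz$ is an integral form of $\mathcal U(\g)$. For any total order on $\Pi$, multiplication is an isomorphism
$$\uz^-\otimes\bigotimes_{\delta\in\Pi}Z_\delta\otimes\uz^+\ \cong\ \uz.$$
A basis is given by the products of the bases of $\uz^\pm$ in proposition \ref{tri} and of the following bases of the factors in definition \ref{zd}: the binomials for $\Z^{(bin)}$, the monomials in the $\hat z_k$ for $\sym$, and the products of lemma \ref{comm},iii) for $\Z^{(mix)}$.
\end{theorem}

The case $n=d=1$ is the main theorem of \cite{DP}. The case $d=1$, $n>1$ is the one treated in \cite{P}.

\section{The quantum algebra and the dual of Lusztig's form}\label{s4}

\begin{definition}
Let $\A=\Z[q,q^{-1}]$ and $\K=\Q(q)$. Number the simple roots of $A_{2n}^{(2)}$ so that $\delta=\alpha_0+2(\alpha_1+\dots+\alpha_n)$. Put $(q_0,\dots,q_n)=(q^4,q^2,\dots,q^2,q)$, which is $(q^4,q)$ for $n=1$. The form on the root lattice $Q$ is given by $q^{(\alpha_i|\alpha_j)}=q_i^{a_{ij}}$.

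Let $U$ be the Drinfeld--Jimbo algebra over $\K$, with generators $E_i,F_i,K_i^{\pm1}$, graded by $Q$. Its subalgebras $U^>$ and $U^<$ are generated by the $E_i$ and by the $F_i$. Divided powers are $E_i^{(k)}=E_i^k/[k]_{q_i}!$. Lusztig's form $\bU$ is the $\A$-algebra generated by the $E_i^{(k)}$, $F_i^{(k)}$ and $K_i^{\pm1}$. Its subalgebra $\bU^>=\bU\cap U^>$ is generated by the $E_i^{(k)}$.

The antiautomorphism $\Omega$ exchanges $E_i$ and $F_i$ and inverts $K_i$ and $q$. The braid automorphisms $T_i$ commute with $\Omega$, preserve $\bU$, and satisfy $T_i(K_\mu)=K_{s_i\mu}$ and
\begin{equation}\label{Ti}
T_i(F_i)=-K_i^{-1}E_i,\qquad T_i(E_j)=\sum_{r=0}^{N}(-1)^{N+r}q_i^{-r}E_i^{(N-r)}E_jE_i^{(r)}\quad(j\neq i,\ N=-a_{ij}).
\end{equation}
Reversing the order of the factors in the last sum gives $T_i^{-1}(E_j)$.
\end{definition}

\begin{recall}[\cite{D1,D2,D3}; we use the conventions of \cite{JJ}]\label{dr}
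For $1\le i\le n$ let $T_{\omega_i}$ be the braid lift of the translation by the $i$-th fundamental coweight, and put $T_{\omega_0}=1$. These automorphisms commute, and $T_{\omega_i}$ fixes $E_j$ and $F_j$ for $j\ne0,i$. The elements $Y_i=T_{\omega_i}T_{\omega_{i-1}}^{-1}$ satisfy
$$Y_1=T_0T_1\cdots T_n\cdots T_1,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1}\quad(1\le i<n).$$
The Drinfeld generators are
$$x^+_{i,r}=(-1)^{r(n-i)}T_{\omega_i}^{-r}(E_i),\qquad x^-_{i,r}=(-1)^{r(n-i)}T_{\omega_i}^{r}(F_i).$$
Let $U^\pm$ be generated by the $x_{i,r}^\pm$, and $U^0$ by the $K_j^{\pm1}$ and the imaginary generators $h_{i,r}$. Then
$$U\cong U^-\otimes U^0\otimes U^+\cong U^+\otimes U^0\otimes U^-.$$
The $T_{\omega_i}$ preserve the three factors, while $\Omega$ preserves $U^0$ and exchanges $U^+$ and $U^-$. By the Drinfeld presentation there is a homomorphism $\varphi$ from the algebra of type $A_2^{(2)}$ to $U$ with
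$$x^\pm_{1,r}\mapsto x^\pm_{n,r},\qquad h_{1,r}\mapsto h_{n,r},\qquad K_1\mapsto K_n,\qquad K_\delta\mapsto K_\delta.$$
\end{recall}

\begin{definition}
$\bD$ is the $\A$-algebra generated by the $K_j^{\pm1}$ $(0\le j\le n)$ and the divided powers $(x^\pm_{i,r})^k/[k]_{q_i}!$. It is graded, $\Omega$-stable and contained in $\bU$.
\end{definition}

\begin{notation}
For $x$ of weight $\beta$ define $\langle x\rangle_i\in\Z$ by $q_i^{\langle x\rangle_i}=q^{(\alpha_i|\beta)}$, and put $D_i(x)=xE_i-q_i^{\langle x\rangle_i}E_ix$. The $q$-binomial theorem gives, for $D_i^{(k)}=D_i^k/[k]_{q_i}!$,
\begin{align}
D_i^{(k)}(x)&=\sum_{r+s=k}(-1)^rq_i^{r(\langle x\rangle_i+k-1)}E_i^{(r)}xE_i^{(s)},\label{Dk}\\
D_i^{(k)}(xy)&=\sum_{r+s=k}q_i^{r(s+\langle y\rangle_i)}D_i^{(r)}(x)D_i^{(s)}(y).\label{leib}
\end{align}
\end{notation}

\begin{lemma}\label{transport}
Let $x$ be a homogeneous polynomial in the $E_j$, $j\ne i$, and let $N=-\langle x\rangle_i$. Then $T_i^{-1}(x)=(-1)^ND_i^{(N)}(x)$. If $i\ne0$ and $H\subset U$ is a ring containing $\bD$, then $x\in H$ if and only if $T_i^{-1}(x)\in H$.
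\end{lemma}

\begin{proof}
For $x=E_j$ the formula is (\ref{Ti}), and $D_i^{(N+1)}(x)=0$ is the Serre relation. Both facts pass to products by (\ref{leib}). With (\ref{Dk}) this gives the implication from $x\in H$.

Reversing the order of the factors shows that $T_i(x)$ is an $\A$-combination of the $E_i^{(s)}xE_i^{(r)}$. Apply $T_i^{-1}$ and note that $T_i^{-1}(E_i^{(r)})\in\bD$. This gives the converse.
\end{proof}

\begin{notation}\label{loc}
Fix a cyclotomic polynomial $\pi$ and let $\cO=\A_{(\pi)}$. This is a discrete valuation ring, with valuation $\mathrm v$ and residue field of characteristic zero. Let $\zeta$ be the residue of $q$, and $\ell_i$ the order of the residue of $q_i^2$. Thus $\mathrm v(q_i^j-q_i^{-j})$ is $1$ if $\ell_i\mid j$ and $0$ otherwise. Note that $\ell_0\mid\ell_1$, and $\ell_1\mid\ell_i$ for $i\ne0$.

Put $\bar E_i=(q_i-q_i^{-1})E_i$ and $\bar F_i=(q_i-q_i^{-1})F_i$. If $k=a+b\ell_i$ with $0\le a<\ell_i$, then up to units of $\cO$
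\begin{equation}\label{digits}
F_i^{(k)}=\bar F_i^{\,a}\big(F_i^{(\ell_i)}\big)^b,\qquad \pi F_i^{(\ell_i)}=\bar F_i^{\,\ell_i},
\end{equation}
and likewise for $E_i$. We write $\cO[K]$ for $\cO[K_0^{\pm1},\dots,K_n^{\pm1}]$.
\end{notation}

\begin{recall}[{\cite[1.2, 1.4.4, 3.1.6--3.1.8, 38.1.6, 38.2.1]{L}}]\label{lus}
The algebra $U^>$ has a non-degenerate symmetric form for which the product is adjoint to a twisted coproduct preserving $\bU^>$. One has $(E_i^{(k)},E_i^{(k)})=\prod_{j=1}^k(1-q_i^{-2j})^{-1}$.

i) For homogeneous $x\in U^>$ define ${}_ax_b\in U^>$ by $({}_ax_b,y)=(x,E_i^{(a)}yE_i^{(b)})$. Then
$$xF_i^{(k)}=F_i^{(k)}x+\sum_{0<a+b\le k}\pm q^{*}F_i^{(k-a-b)}K_i^{b-a}\,{}_ax_b,$$
where $*$ stands for integers that we do not need.

ii) The algebra $A_i=U^>\cap T_i^{-1}U^>$ is the kernel of the twisted derivation adjoint to left multiplication by $E_i$. In particular it is $D_i$-stable, and for $x,y\in A_i$
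$$(E_i^{(k)}x,E_i^{(l)}y)=\delta_{kl}\,(E_i^{(k)},E_i^{(k)})\,(x,y).$$
The same statements with the order of the factors reversed hold for $A_i'=T_i(A_i)$. The map $T_i:A_i\to A_i'$ is an isometry.
\end{recall}

\begin{definition}
Put
$$\bG^>=\{x\in U^>\mid(x,\bU^>)\subset\cO\},\qquad\bG^<=\Omega(\bG^>),\qquad\tilde\bG=\bG^<\,\cO[K]\,\bG^>.$$
By \ref{lus}, $\bG^>$ is a graded ring, stable under $x\mapsto{}_ax_b$, and its component of weight $k\alpha_i$ is $\cO\bar E_i^k$. We do not claim that $\tilde\bG$ is a ring.
\end{definition}

\begin{proposition}\label{braid}
Let $\bA=A_i\cap\bG^>$ and $\bA'=A_i'\cap\bG^>$. Then
$$\bG^>=\cO[\bar E_i]\bA=\cO[\bar E_i]\bA',\qquad T_i(\bA)=\bA',\qquad T_i(\tilde\bG)=\tilde\bG.$$
\end{proposition}

\begin{proof}
The module $\sum_kE_i^{(k)}(A_i\cap\bU^>)$ is stable under right multiplication by $E_j^{(l)}$ for $j\neq i$. By (\ref{Dk}) and induction on $l$, it is also stable under right multiplication by $E_i^{(l)}$. So it equals $\bU^>$.

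By the orthogonality in \ref{lus},ii), $\bA$ is then the dual in $A_i$ of $A_i\cap\bU^>$, and $\bG^>=\cO[\bar E_i]\bA$. Symmetrically, $\bA'$ is the dual of $A_i'\cap\bU^>$, and $\bG^>=\bA'\cO[\bar E_i]$. For homogeneous $x\in\bA'$, the element $\bar E_ix-q_i^{\langle x\rangle_i}x\bar E_i$ lies in both $A_i'$ and $\bG^>$. Hence $\bA'\cO[\bar E_i]=\cO[\bar E_i]\bA'$.

The isometry $T_i$ maps $A_i\cap\bU^>$ onto $A_i'\cap\bU^>$, so it maps $\bA$ onto $\bA'$. Finally, $\bG_i=\cO[\bar F_i]\cO[K]\cO[\bar E_i]$ is a $T_i$-stable ring, and
$$\tilde\bG=\Omega(\bA)\,\bG_i\,\bA=\Omega(\bA')\,\bG_i\,\bA'.\qedhere$$
\end{proof}

\begin{definition}
Grade $U$ by $Q/2Q$, giving $F_j$ degree $0$ and giving $E_j$ and $K_j$ degree $\alpha_j$. The subalgebra $U^{ev}$ of degree $0$ is stable under the $T_i$. Put
$$\bG=\tilde\bG\cap U^{ev},\qquad\bV=\{a\in U^{ev}\mid a\bG\subset\bG\}.$$
Then $\bV$ is a $Q$-graded ring contained in $\bG$. It contains the $\bar F_i$ and is stable under the $T_i^{\pm1}$.

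Let $Q^*=\{\mu\in Q\mid\zeta^{(\mu|\beta)}=\pm1\text{ for all }\beta\in Q\}$. This lattice is stable under the Weyl group and contains the $\ell_i\alpha_i$. For $s$ of weight $\mu\in Q^*$ and $x$ of weight $\beta$ put
$$[s,x]'=sx-\zeta^{(\mu|\beta)}xs.$$
This bracket satisfies the Leibniz rule and the Jacobi identity, with the corresponding signs.
\end{definition}

\begin{proposition}\label{der}
We have $[F_i^{(\ell_i)},\bG]'\subset\bG$ and $[F_i^{(\ell_i)},\bV]'\subset\bV$.
\end{proposition}

\begin{proof}
Write $\ell=\ell_i$ and $s=F_i^{(\ell)}$. The module $\bG$ is spanned by products $y\,K_\mu x$, where $y\in\bG^<$, $x\in\bG^>$ has weight $\beta$, and $\mu\equiv\beta$ modulo $2Q$. By the Leibniz rule it suffices to prove that $[s,K_\mu x]'\in\tilde\bG$ and $[s,y]'\in\bG^<$.

For $k<\ell$ we have $F_i^{(k)}\in\cO\bar F_i^k$. So by \ref{lus},i),
$$[s,K_\mu x]'\equiv\big(1-\zeta^{\ell(\alpha_i|\beta)}q^{-\ell(\alpha_i|\mu)}\big)\,sK_\mu x\pmod{\tilde\bG}.$$
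The scalar is divisible by $\pi$, and $\pi s\in\bG^<$. This proves the first claim.

The ring $\bG^<$ is generated by $\bar F_i$ and $\Omega(\bA)$, and $[s,\bar F_i]'=0$. Let $y\in\Omega(\bA)$ be homogeneous. Then $y'=T_i(y)$ lies in $\bG^<$; let $\beta'$ be its weight. Also $T_i(s)$ is a unit times $s'=K_i^{-\ell}E_i^{(\ell)}$. Applying $\Omega$ to \ref{lus},i) we get
$$[s',y']'\equiv\big(q^{-\ell(\alpha_i|\beta')}-\zeta^{\ell(\alpha_i|\beta')}\big)\,y's'\equiv0\pmod{\tilde\bG}.$$
By proposition \ref{braid}, $[s,y]'\in\tilde\bG\cap U^<=\bG^<$.

Finally, for homogeneous $a\in\bV$ and $x\in\bG$ we have $[s,a]'x=[s,ax]'\mp a[s,x]'\in\bG$.
\end{proof}

\section{The divided powers of $E_0$ and $F_0$}\label{s5}

Recall the polynomials $p_k$ of (\ref{pk}). The first result is due to Jiang and Jing \cite{JJ}. We give a proof that is uniform in $n$ and rests on their normal ordering formula.

\begin{proposition}\label{lower}
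$p_kE_0^{(k)}$ and $p_kF_0^{(k)}$ lie in $\bD$.
\end{proposition}

\begin{proof}
The $\A$-algebra generated by the $K_j^{\pm1}$ and by the $E_i^{(k)},F_i^{(k)}$ with $i\ne0$ is stable under $T_1^{\pm1},\dots,T_n^{\pm1}$. By \ref{dr}, $Y_1$ maps it into $\bD$, and hence so does $T_0$. So $\bD$ contains the divided powers $a^{(k)}=T_0(E_1^{(k)})$ of
$$a=T_0(E_1)=-E_0E_1+q_0^{-1}E_1E_0.$$
The defining relations give $E_0a=q_0aE_0$ and
\begin{equation}\label{z}
z:=[a,F_1]=-q_0^{-1}p_1E_0K_1,\qquad az=q_1^{-2}za,\qquad zF_1=q_1^{-2}F_1z.
\end{equation}
By induction on $k$,
$$a^{(k)}F_1^{(l)}=\sum_tq_1^{-t(k+l-2t)-\binom t2}\,F_1^{(l-t)}\,\frac{z^t}{[t]_{q_1}!}\,a^{(k-t)}.$$
Taking $l=k$ and using induction again, we find $z^k/[k]_{q_1}!\in\bD$. This element is a unit times $p_kE_0^{(k)}K_1^k$. Apply $\Omega$ for $F_0$.
\end{proof}

For the opposite inclusion we reorder products with respect to the height, treating the $F_i^{(\ell_i)}$ and their conjugates as elements of a Lie algebra that normalizes $\bV$.

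\begin{proposition}\label{upper}
Let $w$ be the generator of the graded Verma module $U/\sum_i(UE_i+U(K_i-1))$. The component of $\cO\bD w$ of height $-k$ is contained in $\pi^{-\lfloor k/\ell_1\rfloor}\bG^<w$.
\end{proposition}

\begin{proof}
Let $\gS$ be the set of homogeneous elements $s\in\cO\bU\cap\pi^{-1}\bV$ that have weight in $Q^*\cap\ell_1Q$ and satisfy $[s,\bV]'\subset\bV$.

If $s,s'\in\gS$, then $[s,s']'\in\pi^{-1}[s,\bV]'\subset\pi^{-1}\bV$. Together with the Jacobi identity this gives $[s,s']'\in\gS$. The set $\gS$ is stable under the $T_j^{\pm1}$. By proposition \ref{der} and (\ref{digits}) it contains $F_i^{(\ell_i)}$ for $i\ne0$, since then $\ell_1\mid\ell_i$.

Let $R$ be the ring generated by $\bV$ and $\gS$. It is stable under the $T_j^{\pm1}$, and by (\ref{digits}) it contains $F_i^{(l)}$ for $i\ne0$ and all $l$. Since $E_i=-K_iT_i(F_i)$, we get $\bD\subset\cO[K]R$. So it suffices to bound $Rw$.

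In a product of homogeneous elements of $\bV$ and $\gS$, an element of $\gS$ commutes with its neighbour up to sign and modulo a product with fewer factors from $\gS$. Hence $R$ is spanned by products
$$s_1\cdots s_t\;a\;s'_1\cdots s'_{t'},$$
where $a\in\bV$ is homogeneous, the $s_j\in\gS$ have negative height, and the $s'_j\in\gS$ have non-negative height.

Each $s'_j$ lies in $\cO\bU$, so it maps $w$ into $\cO w$. The vector $aw$ is zero or has height at most $0$. Each $s_j$ has height at most $-\ell_1$. A product contributing to height $-k$ therefore has $t\le k/\ell_1$. Finally
$$s_1\cdots s_t\,aw\in\pi^{-t}\bV w\subset\pi^{-t}\bG^<w.\qedhere$$
\end{proof}

\begin{theorem}\label{conductor}
For all $n\ge1$ and $k\ge0$,
$$\bD\cap\K E_0^k=\A\,p_kE_0^{(k)},\qquad\bD\cap\K F_0^k=\A\,p_kF_0^{(k)}.$$
The same equalities hold with $\bD$ and $\A$ replaced by $\cO\bD$ and $\cO$.
\end{theorem}

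\begin{proof}
We have $\bar F_0^k=p_k\prod_{j\le k}(q_1^j-q_1^{-j})\,F_0^{(k)}$, and the product over $j$ has valuation $\lfloor k/\ell_1\rfloor$. If $cF_0^{(k)}\in\cO\bD$, proposition \ref{upper} applied to the weight $-k\alpha_0$ gives $c\in p_k\cO$.

If $cF_0^{(k)}\in\bD$, this holds for every $\pi$, and $c\in\A$ because $\bD\subset\bU$. As $p_k$ is a unit times a product of cyclotomic polynomials, $c\in p_k\A$. The reverse inclusions are proposition \ref{lower}. Apply $\Omega$ for $E_0$.
\end{proof}

\section{Triangular decompositions}\label{s6}

\begin{definition}
For a subring $H\subset U$ put $H^\star=H\cap U^\star$, where $\star\in\{-,0,+\}$. We call $H$ \emph{triangular} if $H=H^-H^0H^+$ or $H=H^+H^0H^-$. We call it a \emph{subbialgebra} if $\Delta(H)$ lies in the image of $H\otimes H$, where $\Delta$ is the Drinfeld--Jimbo coproduct.
\end{definition}

\begin{recall}[\cite{A,D1}]\label{ls}
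Let $n=1$ and $\alpha=\alpha_1$. Order the positive roots as follows:
$$\delta-2\alpha<\delta-\alpha<3\delta-2\alpha<\dots<\{r\delta\}<\dots<\delta+\alpha<\delta+2\alpha<\alpha.$$
The corresponding root vectors $E_\beta$ are
$$E_0,\ T_0(E_1),\ T_0T_1(E_0),\ \dots;\qquad h_{1,r};\qquad\dots,\ T_1^{-1}T_0^{-1}(E_1),\ T_1^{-1}(E_0),\ E_1.$$
The increasing monomials form a basis of $U^>$, and so do the decreasing ones. For $\beta<\gamma$, the element $E_\gamma E_\beta-q^{-(\beta|\gamma)}E_\beta E_\gamma$ is a combination of ordered monomials in the root vectors strictly between $\beta$ and $\gamma$.

The vectors of the first group satisfy $E_\beta\in K_\beta U^-$, and those of the third group lie in $U^+$. For short roots this is the definition of the $x^\pm_{1,r}$. For $E_0$ it follows from (\ref{z}). The other long roots are reached with $T_0T_1$ and $\Omega$, since $T_1^{-1}(E_0)=-(T_0T_1)^{-1}(F_0K_0)$.
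\end{recall}

\begin{lemma}\label{coef}
Let $n=1$ and $E_0'=T_1^{-1}(E_0)$. For $0\le j\le k$, the expansion of $D_1^{(4j)}(E_0^{(k)})$ in increasing (or decreasing) monomials does not involve $E_1$. The coefficient of the product of $E_0^{(k-j)}$ and $E_0'^{\,(j)}$ is a power of $q$.
\end{lemma}

\begin{proof}
By \ref{ls} the monomials without $E_1$ span an algebra $P$. Those among them that involve a root vector other than $E_0$ and $E_0'$ span a two-sided ideal $I$ of $P$. Since $(\delta-2\alpha|\delta+2\alpha)=-8$, we have $E_0'E_0\equiv q_0^2E_0E_0'$ modulo $I$.

Again by \ref{ls}, for $s=1,2,3$ the element $D_1^{(s)}(E_0)$ is a multiple of the root vector of weight $\alpha_0+s\alpha$, so it lies in $I$. It equals $E_0'$ for $s=4$ and vanishes for $s>4$. By (\ref{leib}), $D_1^{(4j)}(E_0^k)$ lies in $P$, and modulo $I$
$$D_1^{(4j)}(E_0^{k-1}E_0)\equiv q_0^{-4j}D_1^{(4j)}(E_0^{k-1})E_0+D_1^{(4j-4)}(E_0^{k-1})E_0'.$$
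Hence $D_1^{(4j)}(E_0^k)\equiv c_{k,j}E_0^{k-j}E_0'^{\,j}$, where
$$c_{k,j}=q_0^{-2j}c_{k-1,j}+c_{k-1,j-1}.$$
The solution is $c_{k,j}=q_0^{-j(k-j)}[k]_{q_0}!/([j]_{q_0}![k-j]_{q_0}!)$.
\end{proof}

\begin{lemma}\label{emb}
Let $n\ge1$ and $S=T_1\cdots T_{n-1}$. The homomorphism $\varphi$ sends $E_0$ to $e=S^{-1}(E_0)$ and $E_0'$ to $e'=T_n^{-1}(e)$. If $H\subset U$ is a ring containing $\bD$ and $c\in\K$, then
$$cE_0^{(k)}\in H\iff ce^{(k)}\in H\iff ce'^{\,(k)}\in H.$$
\end{lemma}

\begin{proof}
The element $T_{i-1}^{-1}\cdots T_1^{-1}(E_0)$ is a polynomial in $E_0,\dots,E_{i-1}$. So the equivalences follow from lemma \ref{transport}, applied for $i=1,\dots,n$.

By \ref{dr}, $Y_n=S^{-1}T_0ST_n$, and
$$x_{n,1}^-=Y_n(F_n)=-K_{\delta-\alpha_n}^{-1}\,S^{-1}T_0S(E_n).$$
Comparing with the case $n=1$ gives $\varphi(T_0(E_1))=S^{-1}T_0S(E_n)$.

Each word in $S(E_n)\in U^>$ contains $E_1$ once. Its other letters commute with $E_0$ and are fixed by $T_0$. So $T_0S(E_n)=-E_0S(E_n)+q_0^{-1}S(E_n)E_0$, and
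$$\varphi(T_0(E_1))=-eE_n+q_0^{-1}E_ne.$$
Since $e$ commutes with $F_n$, the bracket of the right side with $F_n$ is $-q_0^{-1}[4]_q\,eK_n$. By (\ref{z}) in rank one, the bracket of the left side with $F_n$ is $-q_0^{-1}[4]_q\,\varphi(E_0)K_n$. Thus $\varphi(E_0)=e$. Then $\varphi(E_0')=D_n^{(4)}(e)=e'$ by lemma \ref{transport}.
\end{proof}

\begin{proposition}\label{rigid}
Let $H\subset U$ be a graded $\cO$-subalgebra containing $\bD$. If $H$ is triangular or is a subbialgebra, then $H\supset\bU$.
\end{proposition}

\begin{proof}
If $H\supset\K$ then $H=U$. So assume $H\cap\K=\cO$, and put
$$\nu(k)=\inf\{\mathrm v(c)\mid cE_0^{(k)}\in H\}\in\Z\cup\{-\infty\}.$$
We claim that
\begin{equation}\label{super}
\nu(k)\ge\nu(k-j)+\nu(j)\qquad(0<j<k).
\end{equation}

We use the following fact. Let $H_1,\dots,H_t$ be $\cO$-submodules of $\K$-vector spaces, and let $L_1,\dots,L_t$ be lines in these spaces. Then $(\bigotimes H_a)\cap(\bigotimes L_a)=\bigotimes(H_a\cap L_a)$. This holds because the quotients $H_a/(H_a\cap L_a)$ are torsion free, hence flat.

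Let $cE_0^{(k)}\in H$. Suppose first that $H$ is a subbialgebra. The component of $\Delta(cE_0^{(k)})$ of bidegree $((k-j)\alpha_0,j\alpha_0)$ is $c\,E_0^{(k-j)}\otimes E_0^{(j)}$, up to powers of $q$ and of $K_0$. It lies in $H\otimes H$, and the fact above gives (\ref{super}).

Suppose now that $H=H^-H^0H^+$; for the other order use decreasing monomials. By lemma \ref{emb} and (\ref{Dk}),
$$x=c\,D_n^{(4j)}(e^{(k)})=c\,\varphi\big(D_1^{(4j)}(E_0^{(k)})\big)\in H.$$
The space $U^-\otimes U^0\otimes U^+$ is graded by $Q^3$, and $H=H^-\otimes H^0\otimes H^+$ is a graded submodule. So $H$ contains the component of $x$ of degree
$$\big((k-j)(\delta-2\alpha_n),\ 0,\ j(\delta+2\alpha_n)\big).$$
By \ref{ls}, $\varphi$ sends each increasing monomial to an element that is homogeneous for this grading. Among the monomials without $E_1$, only $E_0^{k-j}E_0'^{\,j}$ has the degree above, because $\delta-2\alpha$ and $\delta+2\alpha$ span the two extreme rays of the remaining roots. By lemma \ref{coef},
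$$c\,e^{(k-j)}e'^{\,(j)}\in H.$$
This is a pure tensor whose middle factor is some $K_\mu$, and $H\cap\K K_\mu=\cO K_\mu$. The fact above and lemma \ref{emb} give (\ref{super}).

Put $t=\ell_1/\ell_0$. If $\nu(\ell_0)\geq1$, then (\ref{super}) gives $\nu(\ell_1)\ge t$. But by proposition \ref{lower},
$$\nu(\ell_1)\le\mathrm v(p_{\ell_1})=t-1.$$
Hence $E_0^{(\ell_0)}\in H$. Also $\bar E_0\in H$, since it is a multiple of $p_1E_0$. By (\ref{digits}), $H$ contains all the $E_0^{(k)}$. The algebra $\Omega(H)$ satisfies the same hypotheses, so $H$ also contains the $F_0^{(k)}$. The other generators of $\bU$ lie in $\bD$.
\end{proof}

\begin{lemma}\label{lustri}
Lusztig's form $\bU$ is triangular.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.13 and the paragraph after it]{BN}, $\bU^>$ has an $\A$-basis of products $b_+b_0b_-$, and each of the three families contains $1$. The $b_0$ form a basis of $Z=\K[h_{i,r}\mid r>0]$. The $b_+$ are the ordered monomials in the divided powers of the root vectors $E_{r\delta+\alpha}$, with $\alpha$ of positive finite part. They span an algebra $P^+$ containing the $x_{i,r}^+$, $r\geq0$. These elements generate $P^+$, since they do so at $q=1$. In particular $P^+\subset U^+$.

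We have $\bU=\bU^>\otimes(\bU\cap\K[K])\otimes\Omega(\bU^>)$. Hence every element of $\bU$ lying in $P^+Z\,\K[K]\,\Omega(Z)\Omega(P^+)$ belongs to $\bU^+\bU^0\bU^-$. A large power of $\prod_iT_{\omega_i}^{-1}$ moves any given element of $U$ into this subspace, and it preserves $\bU$, $U^\pm$ and $U^0$.
\end{proof}

We can now state the main result on the quantum algebra.

\begin{theorem}\label{main}
Let $n\geq1$ and let $B\subset\K$ be a localization of $\Z[q,q^{-1}]$, for instance $\Z[q,q^{-1}]$ or $\Q[q,q^{-1}]$.

i) Let $H$ be a graded integral form of $U$ over $B$ that contains $\bD$. If $H$ is triangular or is a subbialgebra, then $H$ contains Lusztig's form.

ii) The following conditions are equivalent:
\begin{enumerate}
\item[a)] $B\bD$ is triangular;
\item[b)] $B\bD$ is a subbialgebra;
\item[c)] $B\bD=B\bU$;
\item[d)] $\Phi_N$ is invertible in $B$ for all $N$ divisible by $4$ (if $n=1$) or by $8$ (if $n>1$).
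\end{enumerate}
\end{theorem}

\begin{proof}
i) Let $\mathfrak p$ be a prime of height one of $B$. If it is generated by a cyclotomic polynomial, then $\bU\subset B_{\mathfrak p}H$ by proposition \ref{rigid}. Otherwise the $p_k$ are units in $B_{\mathfrak p}$, and the same inclusion follows from proposition \ref{lower}. So the coordinates of an element of $\bU$ in a $B$-basis of $H$ lie in $\bigcap_{\mathfrak p}B_{\mathfrak p}=B$.

ii) The polynomials in d) are exactly the prime factors of the $p_k$. So d) implies c), by proposition \ref{lower}. Clearly c) implies b), and it implies a) by lemma \ref{lustri}.

Suppose that a) or b) holds and that a prime factor $\pi$ of some $p_k$ is not invertible in $B$. Then $B\subset\cO=\A_{(\pi)}$, and proposition \ref{rigid} gives $E_0^{(k)}\in\cO\bD$. This contradicts theorem \ref{conductor}.
\end{proof}

The equivalence of c) and d) is the theorem of \cite{JJ}; here it is a consequence of theorem \ref{conductor}.

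\begin{remark}
A form $H$ as in i) contains $E_0$. At $q=1$ this element becomes $\pm y_{-1}(1)$, which does not lie in $\uz$ because $\kappa>1$. So $H$ does not specialize to $\uz$.

The first case of the obstruction shows why it cannot be seen at $q=1$. Let $n=1$, $X=p_1E_0$ and $X'=p_1E_0'$. The element $D_1^{(4)}(X^2/[2]_q)$ lies in $\bD$, and by lemma \ref{coef} the coefficient of $XX'$ in it is a power of $q$ times
$$\frac{p_2}{p_1^2}=\frac{q^4+q^{-4}}{q+q^{-1}}.$$
This fraction has a pole at $q=\sqrt{-1}$, but its value at $q=1$ is $1$.
\end{remark}

\appendix
\section{List of symbols}

\begin{tabular}{ll}
$z[f]$, $\sym$, $\Z^{(bin)}$, $\Z^{(mix)}$, $G$ & section \ref{s2}\\
$\g$, $\uz$, $\kappa$, $x_i$, $x_{ij}$, $y_i$, $h_i$, $c_m$, $\R$ & beginning of section \ref{s3}\\
$h_{i,m}[f]$, $c_{r,m}[f]$, $\uz^\pm$, $\uz^0$ & notation \ref{table}\\
$\Pi$, $Z_\delta$, $Y_\delta$ & definition \ref{zd}\\
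$p_k$ & equation (\ref{pk})\\
$U^>$, $U^<$, $U^\pm$, $U^0$, $\bU$, $\bD$, $\varphi$, $D_i$ & beginning of section \ref{s4}\\
$\pi$, $\cO$, $\ell_i$, $\bar E_i$, $\bar F_i$ & notation \ref{loc}\\
$\bG^>$, $\bG^<$, $\tilde\bG$, $\bG$, $\bV$, $[\ ,\ ]'$ & end of section \ref{s4}
\end{tabular}

\end{document}
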